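\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\pf}{\noindent{\sc Proof}\ }
\newcommand{\epf}{\hfill$\Box$\medskip}
\newcommand{\cP}{{\cal P}}

\title{Limits to on-line forecasting by a counting argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bailey and Ryabko showed that no forecaster of the next-step conditional
expectation is strongly consistent for all stationary ergodic binary time
series. We give a short proof by counting. Uncountably many processes are
generated from one i.i.d.\ sequence, and a given forecaster has a positive
chance of success on only countably many of them. The forecaster thus fails
with probability one, where the proof of Gy\"orfi, Morvai and Yakowitz gives
probability $1/8$. Short proofs of their other three negative results are
included.
\end{abstract}

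\section{Introduction}

An observer who has seen a segment $X_0^{n-1}=(X_0,\dots,X_{n-1})$ of a time
series would like to forecast $X_n$. The best forecast in mean square is
$E(X_n|X_0^{n-1})$, but it depends on the unknown law of the process. Cover
\cite{Cover} asked whether it can be learned when only stationarity and
ergodicity are assumed. In the terminology of Gy\"orfi, Morvai and Yakowitz
\cite{GMY}, the question takes two forms.

\medskip\noindent
{\bf Static forecasting.} The target $X_0$ stays fixed and the data
$X_{-n}^{-1}$ extend into the past. The estimate $\hat E(X_{-n}^{-1})$ should
converge almost surely to $E(X_0|X_{-\infty}^{-1})$ or, in the one-step
autoregressive version, to $E(X_0|X_{-1})$.

\medskip\noindent
{\bf Dynamic forecasting.} The target $X_n$ moves forward with the data. The
difference between $\hat E(X_0^{n-1})$ and $E(X_n|X_0^{n-1})$ or, in the
one-step autoregressive version, $E(X_n|X_{n-1})$ should tend to zero almost
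surely.

\medskip
For binary processes Ornstein \cite{Ornstein} solved the static problem.
Bailey \cite{Bailey} proved by cutting and stacking that the dynamic problem
has no solution. B.~Ryabko \cite{BRyabko} found an easier counterexample, which
was simplified and proved in full in \cite{GMY}; see \cite{MWsurvey} for a
survey. The proof in \cite{GMY} is the simplest complete one known to us. It
labels the states of a countable Markov chain by bits, and shows how to recover
the states from the labels up to certain first passage times. It then chooses
the labels inductively so as to contradict the likelier forecast at each of
those times, and concludes by Fatou's lemma.

In Section \ref{dyn} we argue differently. We generate a family of processes,
indexed by infinite binary sequences $\theta$, from a common noise. A
forecaster that is eventually accurate allows $\theta$ to be reconstructed from
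the noise and one finite word, and there are too few finite words. There are no
hidden states to decode, no stationary distribution to find and no passage
times. Nothing is constructed in response to the forecaster, and the
probability of an error is never estimated. We use only two elementary facts:
a process of the form $X_n=g(\dots,U_{n-1},U_n)$, with $g$ measurable and
$\{U_i\}$ i.i.d., is stationary and ergodic; and among pairwise disjoint events
at most countably many have positive probability.

We have not found this argument in the literature, but its ingredients have
precedents. Attaching a free bit to each value of the time since the last
renewal is B.~Ryabko's idea. Al-Najjar and Shmaya \cite{AS} choose these bits
at random, over a three-letter alphabet, to defeat the corresponding Bayes
predictor. Our processes are binary renewal processes, a class which Morvai and
Weiss \cite{MWrenewal} use for a negative result on estimating waiting times.
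Generating them from i.i.d.\ symbols, some of which are copied regardless of
the past, is a simple case of the regenerative construction of Comets,
Fern\'andez and Ferrari \cite{CFF}. The fact about disjoint events is the usual
reason why the Bernoulli processes have no common predictor in total variation,
a much stronger requirement than ours; see D.~Ryabko
\cite[Section 2]{DRyabko}. Countability is also the basis of Noguchi's
characterization \cite{Noguchi} of learnable sets of measures.

Section \ref{part} treats the two theorems of \cite{GMY} on the failure of
partitioning estimates in static forecasting. It is independent of Section
\ref{dyn}.

\section{Dynamic forecasting}\label{dyn}

We begin with binary time series. An estimator is an arbitrary real function
$\hat E$ on finite binary words.

\begin{theorem}\label{main}
For every estimator $\hat E$ there is a stationary ergodic binary process
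$\{X_i\}$ such that
\begin{equation}\label{fail}
P\Bigl(\,|\hat E(X_0^{n-1})-E(X_n|X_0^{n-1})|\ge 1/4
\ \mbox{ for infinitely many } n\Bigr)=1 .
\end{equation}
\end{theorem}

\noindent{\sc Remark}\ This contains the Bailey--Ryabko theorem as stated in
\cite[Theorem 1]{GMY}, where the upper limit of the error is at least $1/4$
with probability at least $1/8$.

\medskip
\pf Let $\{U_i\}_{-\infty}^{\infty}$ be i.i.d., taking the values $0,1,*$ with
probabilities $\frac14,\frac14,\frac12$. Discarding a null set, we assume that
every finite word in these symbols occurs infinitely often in both directions
of time. For each binary sequence $\theta=(\theta_0,\theta_1,\dots)$ put
\begin{equation}\label{def}
X_n=\begin{cases}
U_n & \mbox{if } U_n\ne *,\\
\theta_{K_n} & \mbox{if } U_n=*,
\end{cases}
\end{equation}
where $K_n\ge0$ is the number of consecutive ones in $\{X_i\}$ immediately
before time $n$. The recursion starts afresh at every zero of $\{U_i\}$. Hence
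$X_n$ is a fixed measurable function of $(\dots,U_{n-1},U_n)$, and $\{X_i\}$ is
stationary and ergodic. If $X_0^{n-1}$ contains a zero, then it determines
$K_n$, and since $U_n$ is independent of $X_0^{n-1}$,
\begin{equation}\label{cond}
E(X_n|X_0^{n-1})=\tfrac14+\tfrac12\,\theta_{K_n}.
\end{equation}

For a binary word $w$ of length $|w|$ containing a zero, let $A(\theta,w)$ be
the event that $X_0,X_1,\dots$ begins with $w$ and the error in (\ref{fail}) is
less than $1/4$ for all $n\ge|w|$. On this event, by (\ref{cond}), rounding the
forecast reveals the current bit of $\theta$:
\begin{equation}\label{round}
\theta_{K_n}=I_{[\hat E(X_0^{n-1})>1/2]}\qquad\mbox{for all } n\ge |w|.
\end{equation}

{\em For fixed $w$, the events $A(\theta,w)$ are pairwise disjoint.} Indeed,
take a realization of $\{U_i\}$ lying in both $A(\theta,w)$ and
$A(\theta',w)$, and let $X$ and $X'$ be the two resulting sequences. Both
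begin with $w$. If they agree at times $0,\dots,n-1$, where $n\ge|w|$, then
they have the same $K_n$ and receive the same forecast. So
$\theta_{K_n}=\theta'_{K_n}$ by (\ref{round}), and $X_n=X'_n$ by (\ref{def}).
It follows that $\theta_{K_n}=\theta'_{K_n}$ for all $n\ge|w|$. Every $k\ge0$
is among these $K_n$, because a zero followed by $k$ ones occurs in $\{U_i\}$
arbitrarily late and is copied into $X$. Thus $\theta=\theta'$.

For each of the countably many words $w$, therefore, only countably many
$\theta$ have $P(A(\theta,w))>0$. As there are uncountably many $\theta$, we
can choose one with $P(\bigcup_w A(\theta,w))=0$. This union is the event that
the error is less than $1/4$ for all large $n$, so (\ref{fail}) holds.
\epf

\noindent
{\bf Remark 1.} The family (\ref{def}) does not depend on the estimator, and
(\ref{fail}) holds for all but countably many $\theta$. Hence, given countably
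many estimators, one $\theta$ defeats them all.

\medskip\noindent
{\bf Remark 2.} If $0,1,*$ have probabilities
$\epsilon,\epsilon,1-2\epsilon$, where $0<\epsilon<1/2$, then the right side of
(\ref{cond}) becomes $\epsilon+(1-2\epsilon)\theta_{K_n}$. The same proof then
gives (\ref{fail}) with $1/2-\epsilon$ in place of $1/4$. The estimator
$\hat E\equiv1/2$ shows that no constant above $1/2$ is possible.

\medskip
Next we turn to one-step autoregression, where an estimator is a real function
on finite strings of real numbers. The following result is
\cite[Theorem 2]{GMY}, credited there to B.~Ryabko, with the error raised from
$1/8$ to $1/4$ and the probability from $1/8$ to one.

\begin{theorem}\label{auto}
For every estimator $\hat E$ there is a stationary ergodic process $\{Y_i\}$
with values in a countable subset of $[0,2]$ such that
\[
P\Bigl(\,|\hat E(Y_0^{n-1})-E(Y_n|Y_{n-1})|\ge 1/4
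\ \mbox{ for infinitely many } n\Bigr)=1 .
\]
\end{theorem}

\pf In the construction above put $Y_n=f(K_{n+1})$, where $f(0)=0$ and
$f(k)=1+1/k$ for $k\ge1$. This is again a fixed function of
$(\dots,U_{n-1},U_n)$, so $\{Y_i\}$ is stationary and ergodic. Since $f$ is
one-to-one and $K_{n+1}=(K_n+1)X_n$,
\[
E(Y_n|Y_{n-1})=f(K_n+1)\bigl(\tfrac14+\tfrac12\theta_{K_n}\bigr).
\]
Starting from $K_0=a$, the recursion for $K_n$ expresses
$\hat E(Y_0^{n-1})/f(K_n+1)$ as a function $\hat E_a(X_0^{n-1})$ which does not
involve $\theta$. By Remark 1, some $\theta$ satisfies (\ref{fail}) for all of
$\hat E_0,\hat E_1,\dots$. Once $X_0^{n-1}$ contains a zero, (\ref{cond}) gives
\[
|\hat E(Y_0^{n-1})-E(Y_n|Y_{n-1})|
=f(K_n+1)\,|\hat E_{K_0}(X_0^{n-1})-E(X_n|X_0^{n-1})|,
\]
and the assertion follows because $f(K_n+1)\ge1$.
\epf

\section{Inconsistent partitioning estimates in static forecasting}
\label{part}

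Let $\{X_i\}$ now be real-valued, with marginal law $\mu$ and autoregression
function $m(x)=E(X_0|X_{-1}=x)$. Given partitions $\cP_n$ of the real line,
write $A_n(x)$ for the cell of $\cP_n$ containing $x$. The partitioning
estimate of $m$ is
\[
\hat m_n(x)=
\frac{\sum_{i=1}^{n-1}I_{[X_{-1-i}\in A_n(x)]}X_{-i}}
     {\sum_{i=1}^{n-1}I_{[X_{-1-i}\in A_n(x)]}},
\]
with $0/0=0$. The customary requirements on the partitions are that, for each
bounded interval $S$,
\begin{equation}\label{usual}
\sup_{A\in\cP_n:\,A\cap S\ne\emptyset}\mathrm{diam}(A)\to0
\quad\mbox{and}\quad
\frac{|\{A\in\cP_n: A\cap S\ne\emptyset\}|}{n}\to0 .
\end{equation}

As in \cite{GMY}, we make the estimate vanish by splitting cells along a set
that the data miss. For a Borel set $D$, let $\cP_n(D)$ be obtained by cutting
the line into intervals of length $n^{-1/2}$ and dividing each interval into
its parts inside and outside $D$. Then (\ref{usual}) holds however $D$ varies
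with $n$.

Both theorems use the process
\begin{equation}\label{rot}
X_i=\omega+i\sqrt2 \ \bmod 1,\qquad \omega \mbox{ uniform on } [0,1).
\end{equation}
Being an irrational rotation, it is stationary and ergodic
\cite{Billingsley}. Its marginal $\mu$ is uniform on $[0,1)$, and
$m(x)=x+\sqrt2\bmod1$. We write $\|t\|$ for the distance from $t$ to the
nearest integer.

The first statement is \cite[Theorem 3]{GMY}, which is proved there by
constructing and analyzing a transformation of binary expansions.

\begin{theorem}\label{point}
For the process (\ref{rot}) there are partitions satisfying (\ref{usual}) such
that
\[
P\Bigl(\limsup_{n\to\infty}|\hat m_n(X_{-1})-m(X_{-1})|\ge1/2\Bigr)\ge1/2 .
\]
\end{theorem}

\pf If $j\ge1$ and $p$ is the integer nearest to $j\sqrt2$, then
\[
\|j\sqrt2\|=\frac{|2j^2-p^2|}{j\sqrt2+p}>\frac1{4j}.
\]
So, viewing $[0,1)$ as a circle, an arc of length $1/(4n)$ which contains
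$X_{-1}$ contains none of $X_{-2},\dots,X_{-n}$. Lay half-open arcs
$B_1,B_2,\dots$ end to end around the circle, with $B_n$ of length $1/(4n)$,
and take $\cP_n=\cP_n(B_n)$. The total length is infinite, so $X_{-1}\in B_n$
for infinitely many $n$, and for these $n$ we have $\hat m_n(X_{-1})=0$. The
upper limit of the error is therefore at least $m(X_{-1})=X_0$, which is
uniform on $[0,1)$.
\epf

The last statement strengthens \cite[Theorem 4]{GMY}, which gives error $1/16$
with probability $1/8$ for large $n$. The proof there follows a construction of
Shields and applies Rohlin's lemma to a rotation to obtain a nearly invariant
set. Such a set can be written down directly.

\begin{theorem}\label{L1}
For the process (\ref{rot}) there are partitions satisfying (\ref{usual}) such
that, for every $n\ge2$,
\[
P\Bigl(\int|\hat m_n(x)-m(x)|\,\mu(dx)\ge1/8\Bigr)\ge1/2 .
\]
\end{theorem}

\pf By the pigeonhole principle there is an integer $q\ge1$ with
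$\|q\sqrt2\|\le1/(8n)$. Put
\[
C_n=\{x\in[0,1): (qx\bmod1)<1/2\}
\]
and $\cP_n=\cP_n(C_n)$. The point $qX_{-1}\bmod 1$ is uniform on the circle, so
with probability $1/2$ its distance from both $0$ and $1/2$ exceeds $1/8$.
Also $\|qX_{-i}-qX_{-1}\|<1/8$ for $1\le i\le n$. On that event, then,
$X_{-1},\dots,X_{-n}$ all lie in the same one of the sets $C_n$ and
$[0,1)\setminus C_n$. The other set, say $D$, has measure $1/2$, and $\hat m_n$
vanishes on it. Since $m$ is a bijection of $[0,1)$ preserving Lebesgue
measure,
\[
\int|\hat m_n(x)-m(x)|\,\mu(dx)\ge\int_D m(x)\,dx
=\int_{m(D)}t\,dt\ge\int_0^{1/2}t\,dt=\frac18 .
\]
\epf

\end{document}
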